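# CORRELATION FUNCTIONS OF THE ONE-DIMENSIONAL RANDOM FIELD ISING MODEL AT LOW POSITIVE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the random field Ising chain with coupling $J$ and independent fields that are integer multiples of $h$, the $\pm h$ model being the main example. At zero temperature the correlation length of the quenched average of $\langle s_0s_n\rangle-\langle s_0\rangle\langle s_n\rangle$ is known to be a step function of $2J/h$. We determine it at temperature $T>0$, with an error of order $e^{-h/T}$ that is uniform across the steps. Between steps the thermal correction has activation energy $2J \bmod h$, and we calculate its amplitude. The step at $2J/h=k$ is replaced by a continuous function of $(2J-kh)/T$, defined through continued fractions. For $k\ge2$ this function is exactly constant on one side of a critical point, where it has a logarithmic singularity. The same length governs the quenched average of $\langle s_0s_n\rangle$.

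## I. INTRODUCTION

An Ising chain in a discrete random field has many ground states, and their structure changes abruptly as the coupling is varied. We take

$$H=-J\sum_i s_is_{i+1}-h\sum_i\sigma_is_i ,\tag{1.1}$$

with $s_i=\pm1$ and $J,h>0$. The $\sigma_i$ are independent integers with $\mathrm{Prob}(\sigma_i=j)=p_j$. We assume only that $p_1,p_{-1}>0$. The *binary* model has $p_1=p$ and $p_{-1}=1-p$.

Writing $\langle\ \rangle$ for the thermal average and $E$ for the average over fields, we consider

$$\chi(n)=E\big[\langle s_0s_n\rangle-\langle s_0\rangle\langle s_n\rangle\big],\qquad G(n)=E\langle s_0s_n\rangle .\tag{1.2}$$

The notation $A\asymp B$ means that $A/B$ lies between two positive constants. At any $T>0$ there is a $\lambda\in(0,1)$ with $\chi(n)\asymp\lambda^n$, and the correlation length is $L=-1/\ln\lambda$.

Let $\lambda_k$ be the largest eigenvalue of the matrix $(p_{\ell'-\ell})_{0\le\ell,\ell'\le k}$. In the binary model

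$$\lambda_k=2\sqrt{p(1-p)}\,\cos\frac{\pi}{k+2}.\tag{1.3}$$

Farhi and Gutmann [1] found that the binary model has $L=-1/\ln\lambda_q$ at $T=0$ when $q<2J/h<q+1$. Iglói [2] extended this to other integer-valued fields. Both papers analyze ground states.

At $T>0$ the correlation length has been calculated for fields that are zero or infinite [3], for exponentially distributed fields [4], and in the scaling limit of weak fields [5]. For a general distribution, $\lambda$ is the leading eigenvalue of an integral operator, which is evaluated numerically [6,7]. Recent rigorous work at large $J/T$ treats the free energy [8]. We know of no calculation of $L$ for (1.1) at low positive temperature and finite $J/h$.

In this paper we carry out that calculation. Fix an integer $k\ge1$ and put

$$\tau=e^{-(2J-kh)/T}.\tag{1.4}$$

The answer has two ingredients. The first comes from the walk with steps $\sigma_i$ on the levels $0,\dots,k$. We call $0$ and $k$ the walls. A *passage* is a path of at least one step from a wall to a wall, with all intermediate levels in $\{1,\dots,k-1\}$. Give a step of size $j$ the weight $p_j/x$. Let $a(x)$, $b_-(x)$ and $b_+(x)$ be the total weights of the passages $k\to k$, $k\to0$ and $0\to k$, and put $b=\sqrt{b_+b_-}$. In the binary model, with $x=2\sqrt{p(1-p)}\cos\theta$,

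$$a=\frac{\sin(k-1)\theta}{2\cos\theta\,\sin k\theta},\qquad b=\frac{\sin\theta}{2\cos\theta\,\sin k\theta}.\tag{1.5}$$

The second ingredient does not involve the field distribution. For positive integers $m_1,m_2,\dots$, define the continued fraction denominators $K_{-1}=0$, $K_0=1$, $K_r=m_r\tau K_{r-1}+K_{r-2}$. For $0\le a\le1$ put

$$S_r=\sum_{m_1,\dots,m_r\ge1}\frac{a^{m_1+\dots+m_r-r}}{K_r^2},\qquad \rho(a,\tau)=\lim_{r\to\infty}S_r^{1/r},\tag{1.6}$$

with $S_0=1$ and $0^0=1$. Finally, let

$$\Lambda_k(\tau)=\inf\{x>\lambda_{k-1}:\ b(x)\,\rho(a(x),\tau)<1\}.\tag{1.7}$$

**Main result.** *For each $k\ge1$ and $\tau_*>0$ there is a constant $C$, depending only on $k$, $\tau_*$ and the $p_j$, such that*

$$\big|\lambda-\Lambda_k(\tau)\big|\le\frac{C\,e^{-2h/T}}{\Lambda_k(\tau)-\lambda_{k-1}+e^{-h/T}}\qquad\text{whenever}\quad Ce^{-h/T}\le\tau\le\tau_* .\tag{1.8}$$

The error is never more than $Ce^{-h/T}$. Since $\tau_*$ is arbitrary, the ranges for consecutive $k$ can be made to overlap. At low temperature they therefore cover any bounded interval of values $2J/h\ge1$. We draw four consequences.

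(i) *Between the steps.* If $q<2J/h<q+1$ with $q\ge1$, then as $T\to0$

$$\frac1L=-\ln\lambda_q+A_q\,e^{-(2J-qh)/T}+O\big(e^{-2(2J-qh)/T}\big).\tag{1.9}$$

The amplitude $A_q>0$ is given in (3.10). In the binary model, for every $p$,

$$A_q=\frac{4}{q+2}\sin^2\frac{\pi}{q+2}.\tag{1.10}$$

The formulas of [1,2] are thus the leading term of (1.9). In particular, the limits $n\to\infty$ and $T\to0$ give the same length in either order.

(ii) *Across a step.* If $2J=kh+\vartheta T$ with $\vartheta$ fixed, then $\lambda\to\Lambda_k(e^{-\vartheta})$ as $T\to0$. The function $\Lambda_k(\tau)$ decreases continuously from $\lambda_k$ to $\lambda_{k-1}$. Except when $k=1$ and $p_0=0$, it arrives there at a finite $\tau_c>0$:

$$\Lambda_k(\tau)=\lambda_{k-1}\quad(\tau\ge\tau_c),\qquad \Lambda_k(\tau)-\lambda_{k-1}\asymp\frac{\tau_c-\tau}{|\ln(\tau_c-\tau)|}\quad(\tau\uparrow\tau_c).\tag{1.11}$$

In the binary model with $k\ge2$,

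$$\frac1{\cos\frac{\pi}{k+1}}-1\ \le\ \tau_c^2\ \le\ \frac1{2\cos\frac{\pi}{k+1}}.\tag{1.12}$$

So the critical point is exactly at $2J=2h$ for $k=2$, and it lies above $2J=kh$ by a positive multiple of $T$ for $k\ge3$.

(iii) *A single formula.* In the binary model, $\lambda=\Lambda_q(e^{-(2J-qh)/T})+O(e^{-h/T})$ uniformly on the whole interval $q\le2J/h<q+1$, for each $q\ge1$.

(iv) *The function $G(n)$.* At every $T>0$ we have $G(n)-(E\langle s_0\rangle)^2\asymp n\lambda^n$, so all of the above applies to $G$ as well. The form $n\lambda^n$ was obtained in [7] from a spectral expansion. We give a short direct proof.

Section II relates the transfer matrices to the walk. Section III develops the properties of $\rho$ and $\Lambda_k$. We prove (1.8) in section IV and treat $G(n)$ in section V.

## II. TRANSFER MATRICES AT LOW TEMPERATURE

In this section the constants in $\asymp$ may depend on $T$, but not on the sites or on the values of the fields. Put $w=2h/T$, $\varepsilon=e^{-2J/T}$ and

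$$B=\begin{pmatrix}1&\varepsilon\\ \varepsilon&1\end{pmatrix},\qquad D=\begin{pmatrix}e^{w/2}&0\\0&e^{-w/2}\end{pmatrix}.$$

For $i<j$ let $W_{ij}=BD^{\sigma_{j-1}}B\cdots D^{\sigma_{i+1}}B$, with $j-i$ factors $B$, and let $Z_{ij}$ be the sum of its entries. Every entry lies between $\varepsilon^2Z_{ij}/4$ and $Z_{ij}$. Define

$$d_{ij}=d_{ji}=(1-\varepsilon^2)^{j-i}Z_{ij}^{-2},\qquad g_i=e^{-w|\sigma_i|}.\tag{2.1}$$

The chain to the right of $j$ multiplies the weights of $s_j=\pm1$ by two factors whose ratio lies in $[\varepsilon,1/\varepsilon]$. The same is true of the chain to the left of $i$. The joint distribution of $s_j,s_i$ is therefore proportional to $\alpha_{s_j}(W_{ij})_{s_js_i}\alpha'_{s_i}$, with $\alpha_+/\alpha_-\asymp e^{w\sigma_j}$ and $\alpha'_+/\alpha'_-\asymp e^{w\sigma_i}$. Its covariance is $4\alpha_+\alpha_-\alpha'_+\alpha'_-\det W_{ij}/(\alpha^{\mathsf T}W_{ij}\alpha')^2$. Hence

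$$\langle s_is_j\rangle-\langle s_i\rangle\langle s_j\rangle\asymp g_ig_jd_{ij}\quad(i\ne j),\qquad 1-\langle s_i\rangle^2\asymp g_i .\tag{2.2}$$

These bounds also hold for non-integer values of the fields.

For $i<j<l$ we have $d_{il}\asymp d_{ij}\,g_j\,d_{jl}$, and the three factors are independent. So $Ed_{0n}$ is both submultiplicative and supermultiplicative up to constants. Fekete's lemma gives

$$\chi(n)\asymp Ed_{0n}\asymp\lambda^n ,\qquad 0<\lambda\le1-\varepsilon^2,\tag{2.3}$$

where the last inequality follows from $Z_{ij}\ge2$.

We now attach a change of basis to each level $\ell=0,\dots,k$:

$$B_\ell=D^{k/2-\ell}BD^{\ell-k/2}=\begin{pmatrix}1&\tau e^{-\ell w}\\ \tau e^{-(k-\ell)w}&1\end{pmatrix}.\tag{2.4}$$

Choose any sequence of levels $\ell_0,\dots,\ell_n$, and put $o_i=\ell_{i-1}+\sigma_i-\ell_i$ and

$$Y_n=B_{\ell_n}D^{o_n}B_{\ell_{n-1}}\cdots D^{o_1}B_{\ell_0}.\tag{2.5}$$

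Then $W_{0,n+1}=D^{\ell_n-k/2}Y_nD^{k/2-\ell_0}$. Each entry of $Y_n$ is therefore comparable to $Z_{0,n+1}$, and for any entry

$$E\big[(Y_n)_{st}^{-2}\big]\asymp\Big(\frac{\lambda}{1-\varepsilon^2}\Big)^n.\tag{2.6}$$

This holds however the levels are chosen as functions of the fields.

At low temperature $B_\ell$ is close to $M_\ell$, where

$$M_0=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad M_k=\begin{pmatrix}1&0\\ \tau&1\end{pmatrix},\qquad M_\ell=I\quad(0<\ell<k).$$

More precisely, let $u=(u_1,u_2)$ be a positive vector, $u^*=(u_2,u_1)$ and $\kappa=\tau e^{-w}$. Then, componentwise,

$$M_\ell u\le B_\ell u\le M_\ell u+\kappa\,(M_\ell u)^* .\tag{2.7}$$

Suppose that a path starts at $k$ and visits that wall $m_1$ times, then visits the wall $0$ a total of $m_2$ times before its next visit to $k$, and so on for $r$ runs. The product of the $M_\ell$ along the path sends $e_1=(1,0)$ to a vector whose components are $K_r$ and $K_{r-1}$, in some order. The same holds for $e_2=(0,1)$ if the path starts at $0$. This is the origin of (1.6).

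## III. THE FUNCTIONS $\rho$ AND $\Lambda_k$

Let $N(m)=\begin{pmatrix}m\tau&1\\1&0\end{pmatrix}$, and let $\|\cdot\|$ denote the sum of the entries of a matrix. The entries of $N(m_r)\cdots N(m_1)$ are $K_r$ and the denominators obtained by deleting $m_1$, $m_r$ or both. Deleting an end term multiplies a denominator by at most $1/\tau$, so

$$K_r\le\|N(m_r)\cdots N(m_1)\|\le(1+1/\tau)^2K_r .$$

Let $U_r$ be the sum (1.6) with this norm in place of $K_r$. It is finite because $K_r\ge\prod m_i\tau$. It is supermultiplicative because the norm is submultiplicative. Hence the limit in (1.6) exists, and

$$U_r\le\rho^r,\qquad S_r\le(1+1/\tau)^4\rho^r.\tag{3.1}$$

On continuous functions on $[0,1/\tau]$ define

$$(\mathcal Gf)(y)=\sum_{m\ge1}\frac{a^{m-1}}{(y+m\tau)^2}\,f\Big(\frac1{y+m\tau}\Big).\tag{3.2}$$

For $a=\tau=1$ this is the transfer operator of the Gauss map [9]. The ratios $y_i=K_{i-1}/K_i$ obey $y_i=1/(y_{i-1}+m_i\tau)$ with $y_0=0$, so $S_r=(\mathcal G^r1)(0)$. It follows that *for every positive continuous $f$, the number $\rho$ lies between the minimum and the maximum of $\mathcal Gf/f$.* We call this the comparison principle.

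The Schauder–Tychonoff theorem, applied to the normalized adjoint of $\mathcal G$, gives a probability measure $\nu$ on $[0,1/\tau]$ and a number $\rho'>0$ such that

$$\int\mathcal Gf\,d\nu=\rho'\int f\,d\nu\qquad\text{for all continuous } f.\tag{3.3}$$

The operator $\mathcal G$ maps $(1+yy')^{-2}$, as a function of $y$, to $\sum_m a^{m-1}(y+y'+m\tau)^{-2}$, which is symmetric in $y$ and $y'$. Therefore $f_a(y)=\int(1+yy')^{-2}d\nu(y')$ satisfies $\mathcal Gf_a=\rho'f_a$. Since $(1+\tau^{-2})^{-2}\le f_a\le1$, the comparison principle gives $\rho'=\rho$.

We need five properties of $\rho$.

**(a) Dependence on $\tau$.** For $\tau<\tau'$,

$$\frac{\tau'^2+2}{\tau^2+2}\le\frac{\rho(a,\tau)}{\rho(a,\tau')}\le\frac{\tau'^2}{\tau^2}.\tag{3.4}$$

To see this, write $K_r=m_i\tau K_LK_R+K_L'K_R+K_LK_R'$. Here $K_L$ and $K_R$ are the denominators formed from the terms on either side of $m_i$, and a prime deletes the term next to $m_i$ (giving zero if there is none). We have $\partial K_r/\partial\ln\tau=\sum_im_i\tau K_LK_R$ and $K'\le K/\tau$. Thus $\partial\ln K_r/\partial\ln\tau$ lies between $r\tau^2/(\tau^2+2)$ and $r$. Integration gives (3.4).

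**(b) Dependence on $a$.** For $a<a'$, apply the comparison principle at $a$ to the eigenfunction $f_{a'}$. Uniformly for $\tau$ in compact subsets of $(0,\infty)$, this gives

$$\rho(a',\tau)-\rho(a,\tau)\asymp\sum_{m\ge1}\frac{a'^{\,m-1}-a^{m-1}}{m^2}.\tag{3.5}$$

So $\rho$ is continuous and increasing in $a$, and $\rho(1,\tau)-\rho(a,\tau)\asymp(1-a)|\ln(1-a)|$ as $a\uparrow1$. The same logarithm is familiar from the thermodynamics of the Farey map [10,11].

**(c) The case $a=1$.** For $f=1/(1+\tau y)$ the sum (3.2) telescopes, and $\mathcal Gf/f=(1+\tau y)/(\tau(y+\tau))$. This ratio is monotone in $y$, so

$$\rho(1,\tau)\ \text{ lies between }\ \frac1{\tau^2}\ \text{ and }\ \frac2{1+\tau^2}.\tag{3.6}$$

**(d) Small $\tau$.** Uniformly for $a\le a_0<1$,

$$\rho(a,\tau)=\frac1{1-a}\Big(1-\frac{\tau}{1-a}+O(\tau^2)\Big).\tag{3.7}$$

Put $\delta=\tau/(1-a)$, $c=1+\delta/2$ and $f=(y+c)^{-2}$. Then $\mathcal Gf=\sum_m a^{m-1}(1+cy+cm\tau)^{-2}$. Using $|(1+v)^{-2}-1+2v|\le3v^2$ for $v\ge0$, we get, uniformly in $y\ge0$,

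$$(1-a)\frac{\mathcal Gf}{f}=\Big(\frac{y+c}{1+cy}\Big)^2\Big(1-\frac{2\delta}{1+y}+O(\tau^2)\Big)=1+\delta\,\frac{1-y}{1+y}-\frac{2\delta}{1+y}+O(\tau^2).$$

The right side is $1-\delta+O(\tau^2)$, which proves (3.7).

**(e) A sum at small $\tau$.** Suppose that $\tau\le1$, $a<1$, $b\rho<1$ and $b/(1-a)\le\mu:=1+C'\tau$. Then, with $C$ depending only on $C'$,

$$\sum_{r\ge0}b^rS_r\le C\Big(\frac1{\tau^2}+\frac1{1-b\rho}\Big).\tag{3.8}$$

The recursion shows that $K_r\ge1$ for even $r$ and $K_r\ge\tau(r+1)/2$ for odd $r$. Let $r_0=\lceil2/\tau\rceil$, so that $\mu^{2r_0}$ is bounded. For $r\le2r_0$ we have $b^rS_r\le\mu^r\big(1+4\tau^{-2}(r+1)^{-2}\big)$, and these terms add up to at most $C/\tau^2$.

Any product of $r_0$ matrices $N$ sends $e_1$ to a vector with both components at least $1$. The $N$ are symmetric, so the same is true for multiplication from the left by $e_1^{\mathsf T}$. For $r>2r_0$, therefore, $K_r$ is at least the norm of the product of the middle $r-2r_0$ matrices. Now (3.1) gives $b^rS_r\le\mu^{2r_0}(b\rho)^{r-2r_0}$, and (3.8) follows.

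We turn to the walk. Reflecting the strip and reversing time preserves the weight of a path, so the passages $0\to0$ also have total weight $a$. The functions $a$ and $b_\pm$ are power series in $1/x$ with non-negative coefficients and no constant term. They converge for $x>\lambda_{k-2}$, where we set $\lambda_{-1}=0$. By the Perron–Frobenius theorem, $\lambda_0<\lambda_1<\cdots$.

Eliminating the interior levels from the eigenvector equations for the strips $\{1,\dots,k\}$ and $\{0,\dots,k\}$ gives

$$a(\lambda_{k-1})=1,\qquad a(\lambda_k)+b(\lambda_k)=1 .\tag{3.9}$$

The first equation requires $\lambda_{k-1}>0$. This fails only when $k=1$ and $p_0=0$. In that case $a=0$, only $m_i=1$ contributes to (1.6), and

$$\Lambda_1(\tau)=\frac{4\sqrt{p_1p_{-1}}}{\big(\tau+\sqrt{\tau^2+4}\big)^2}.$$

For the binary model with $p=\frac12$ and $\tau=1$, this agrees with the value $1/L=\ln\big((1+\sqrt5)^2/2\big)$ found in [1] at $T=0$.

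In all other cases, (a) and (b) show that $b(x)\rho(a(x),\tau)$ is continuous and strictly decreasing in both $x\ge\lambda_{k-1}$ and $\tau$. By (3.7), $\rho(1,\tau)\to\infty$ as $\tau\to0$. By (3.6), $\rho(1,\tau)\to0$ as $\tau\to\infty$. So there is a unique $\tau_c$ with

$$b(\lambda_{k-1})\,\rho(1,\tau_c)=1 .$$

For $\tau\ge\tau_c$ we have $\Lambda_k=\lambda_{k-1}$. For $\tau<\tau_c$, $\Lambda_k$ is the unique root of $b\rho=1$, and it is continuous and strictly decreasing.

To find the behavior near $\tau_c$, put $\Delta=\Lambda_k-\lambda_{k-1}$ and $a=a(\Lambda_k)$, so that $1-a\asymp\Delta$. The two root equations give

$$\ln\frac{\rho(1,\tau)}{\rho(1,\tau_c)}=\ln\frac{\rho(1,\tau)}{\rho(a,\tau)}+\ln\frac{b(\lambda_{k-1})}{b(\Lambda_k)} .$$

By (a), the left side is comparable to $\tau_c-\tau$. By (b), the right side is comparable to $\Delta|\ln\Delta|$. This proves (1.11).

As $\tau\to0$, equations (3.7) and (3.9) show that $\Lambda_k\uparrow\lambda_k$, and the equation $b\rho=1$ becomes $a+b=1+\tau+O(\tau^2)$. Hence, in all cases,

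$$\Lambda_k(\tau)=\lambda_k\big(1-A_k\tau+O(\tau^2)\big),\qquad \frac1{A_k}=-\lambda_k\,(a+b)'(\lambda_k).\tag{3.10}$$

In the binary model, the terms of $a$ and of $b_+b_-$ contain equally many steps up and down. We may therefore give every step the weight $1/(2\cos\theta)$. The paths from $\ell$ that first meet a wall at $k$ then have total weight $\sin\ell\theta/\sin k\theta$, which yields (1.5).

At $\theta=\pi/(k+1)$ we get $1/b=2\cos\frac\pi{k+1}$, which is at least $1$ for $k\ge2$. Then (3.6) gives (1.12). Also

$$a+b-1=-\frac{\cos\frac{(k+2)\theta}2}{2\cos\theta\,\cos\frac{k\theta}2}.$$

Applying $-x\,d/dx=\cot\theta\,d/d\theta$ at $\theta=\pi/(k+2)$ gives (1.10).

## IV. THE CORRELATION LENGTH OF $\chi(n)$

We now prove (1.8). Write $\Lambda=\Lambda_k(\tau)$ and $\Delta=\Lambda-\lambda_{k-1}$. The constants $C$ depend only on $k$, $\tau_*$ and the $p_j$.

All values of $x$ that we use lie in $[x_0,2]$, where $x_0=\Lambda_k(\tau_*)>\lambda_{k-2}$. On this interval $b_\pm$ are bounded above and below. Since $a$ and $b$ decrease at least as fast as $1/x$, and $b\rho\le1$ at $x=\Lambda$,

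$$1-a(x)\ge1-\frac{\lambda_{k-1}}x,\qquad 1-b(x)\rho(a(x),\tau)\ge1-\frac{\Lambda}x\qquad(x\ge\Lambda).\tag{4.1}$$

**The upper bound.** In (2.5) take $\ell_0=k$, and let $\ell_i$ be the level in $\{0,\dots,k\}$ nearest to $\ell_{i-1}+\sigma_i$. This reflected walk is the familiar zero-temperature recursion for the effective field [12]. We call step $i$ an *overshoot* if $o_i\ne0$. Entry by entry,

$$D^{o_i}\ge e^{w/2}e_1e_1^{\mathsf T}\quad(o_i>0),\qquad D^{o_i}\ge e^{w/2}e_2e_2^{\mathsf T}\quad(o_i<0).\tag{4.2}$$

In the first case $\ell_i=k$, and in the second $\ell_i=0$.

The overshoots cut the path into segments. Each segment starts at a wall and is a path of the free walk that stays in the strip. Insert (4.2) and $B_\ell\ge M_\ell$ into $(Y_n)_{11}$. The resulting lower bound is a product, with one factor $e^{w/2}$ for each overshoot and one factor for each segment. By the last paragraph of section II, the factor for a segment with $r$ runs is $K_r$ or $K_{r-1}$.

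Let $R$ be the sum over segments of their weight times $K_r^{-2}+K_{r-1}^{-2}$, maximized over the two starting walls. An overshoot has probability at most one, so

$$\sum_{n\ge0}x^{-n}E\big[(Y_n)_{11}^{-2}\big]\le\sum_{j\ge0}R^{\,j+1}\Big(\frac{e^{-w}}x\Big)^j.\tag{4.3}$$

In view of (2.6), we have $\lambda\le x$ as soon as $e^{-w}R<x_0$.

A segment with runs $m_1,\dots,m_r$ has three kinds of pieces:

- It has $\sum_i(m_i-1)$ passages from a wall to itself, each of weight $a$.
- It has $r-1$ passages across the strip, of combined weight at most $Cb^{r-1}$.
- It ends with a piece in the interior, possibly empty. The total weight of such pieces is bounded because $x\ge x_0>\lambda_{k-2}$.

Therefore

$$R\le C\sum_{r\ge1}b^{r-1}\Big(S_r+\frac{S_{r-1}}{1-a}\Big)\le\frac C{1-a}\sum_{r\ge0}b^rS_r .\tag{4.4}$$

Take $x=\Lambda+\eta$ with $0<\eta\le1$. By (3.10) we can fix $\tau_0\le1$ such that, for $\tau\le\tau_0$ and $x\ge\Lambda$, the number $a(x)$ is bounded away from $1$ and $b(x)/(1-a(x))\le1+C\tau$. We use (3.1) when $\tau\ge\tau_0$ and (3.8) when $\tau\le\tau_0$. Together with (4.1), these give

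$$R\le\frac{C}{(\Delta+\eta)\,\eta}\quad(\tau\ge\tau_0),\qquad R\le C\Big(\frac1{\tau^2}+\frac1\eta\Big)\quad(\tau\le\tau_0).\tag{4.5}$$

Now choose

$$\eta=\frac{C_1e^{-w}}{\Delta+e^{-w/2}},\qquad C_1\ge2 .$$

Considering $\Delta\ge e^{-w/2}$ and $\Delta<e^{-w/2}$ separately, we find $(\Delta+\eta)\eta\ge C_1e^{-w}/2$. Also $\eta\ge C_1e^{-w}/2$. If $\tau^2\ge C_1e^{-w}$, both cases of (4.5) give $e^{-w}R\le3C/C_1$, which is less than $x_0$ for large $C_1$. Thus $\lambda\le\Lambda+\eta$. If the chosen $\eta$ exceeds $1$, this inequality is trivial. Since $e^{-w/2}=e^{-h/T}$, we have the upper half of (1.8).

**The lower bound when $\Delta\le e^{-w/2}$.** If $\lambda_{k-1}=0$, then $\Lambda\le e^{-w/2}$ and there is nothing to prove. Otherwise, use (2.4)–(2.6) with $k-1$ in place of $k$, and keep only the fields for which the free walk stays in $\{0,\dots,k-1\}$. Their probability is comparable to $\lambda_{k-1}^n$.

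For these fields every $o_i$ vanishes, and the off-diagonal entries of every $B_\ell$ are at most $\tau e^{-w/2}$. The entries of $Y_n$ are then at most $(1+\tau e^{-w/2})^{n+1}$. Since $\varepsilon^2=\tau^2e^{-kw}\le Ce^{-w}$,

$$\lambda\ge\frac{(1-\varepsilon^2)\,\lambda_{k-1}}{(1+\tau e^{-w/2})^2}\ge\Lambda-Ce^{-w/2}.\tag{4.6}$$

**The lower bound when $\Delta>e^{-w/2}$.** Take $x=\Lambda$, so that $b\rho=1$ and $1-a\ge\Delta$. With $\nu$ as in (3.3), define for positive vectors $u$

$$\Phi(u)=\int\frac{d\nu(y)}{(u_1+yu_2)^2}=b\sum_{m\ge1}a^{m-1}\int\frac{d\nu(y)}{\big(u_2+(m\tau+y)u_1\big)^2}.\tag{4.7}$$

The second expression follows from (3.3). Separating the term $m=1$ gives

$$\Phi(u)=a\,\Phi(M_ku)+b\,\Phi\big((M_ku)^*\big).$$

Put $\phi_k(u)=\sqrt{b_-}\,\Phi(u)$ and $\phi_0(u)=\sqrt{b_+}\,\Phi(u^*)$. Using $M_ku^*=(M_0u)^*$, we obtain

$$\phi_k(u)=(a\phi_k+b_-\phi_0)(M_ku),\qquad \phi_0(u)=(a\phi_0+b_+\phi_k)(M_0u).$$

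For an interior level put $\phi_\ell=\gamma_\ell^+\phi_k+\gamma_\ell^-\phi_0$. Here $\gamma^+_\ell$ and $\gamma^-_\ell$ are the total weights of the paths from $\ell$ that stay in the interior until they end at $k$ and at $0$, respectively. Decomposing by the first step gives, at every level,

$$\Lambda\,\phi_\ell(u)=\sum_{\ell'=0}^kp_{\ell'-\ell}\,\phi_{\ell'}(M_\ell u).\tag{4.8}$$

We must replace $M_\ell$ by $B_\ell$ in (4.8). In the last expression of (4.7) put $z=m\tau+y$, so that $z+1/z\le m\tau+2/\tau$. Changing $u$ to $u+\kappa u^*$ multiplies $u_2+zu_1$ by at most $1+\kappa(z+1/z)$. It therefore multiplies the integrand by at least $1-2\kappa(m\tau+2/\tau)$.

For fixed $y$, the weight of $m$ in (4.7) is $a^{m-1}$ times a decreasing function of $m$. The mean of $m$ under this weight is thus at most the geometric mean value $1/(1-a)$. Recalling that $\kappa=\tau e^{-w}$, we find

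$$\Phi(u+\kappa u^*)\ge(1-\zeta)\,\Phi(u),\qquad \zeta=e^{-w}\Big(4+\frac{2\tau^2}{1-a}\Big)\le\frac{Ce^{-w}}\Delta.\tag{4.9}$$

The same inequality holds for each $\phi_\ell$. These functions are non-increasing in both components of $u$, so (2.7) and (4.8) give

$$\sum_{\ell'=0}^kp_{\ell'-\ell}\,\phi_{\ell'}(B_\ell u)\ge(1-\zeta)\Lambda\,\phi_\ell(u).\tag{4.10}$$

We may assume $\zeta<1$, since otherwise the bound we want is trivial. Iterate (4.10) $n+1$ times, starting from $\ell_0=k$ and $u=(1,1)$. The left side becomes the average of $\phi_{\ell_{n+1}}(Y_nu)$, restricted to the fields for which the free walk stays in the strip.

Now $\phi_\ell(u)\le C\min(u_1,u_2)^{-2}$, and the restriction can only decrease the average. So (2.6) yields

$$\lambda\ge(1-\varepsilon^2)(1-\zeta)\Lambda\ge\Lambda-\frac{Ce^{-w}}\Delta.\tag{4.11}$$

Equations (4.6) and (4.11) complete the proof of (1.8).

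**The consequences.** For (i), take $k=q$. As $T\to0$ we have $\tau\to0$ and $\tau e^{h/T}\to\infty$, while $\Delta$ stays bounded below. The error in (1.8) is then $O(e^{-2h/T})$, which is smaller than $\tau^2$. Now (3.10) gives (1.9).

Statement (ii) is (1.8) at fixed $\tau$, combined with section III.

For (iii), apply (1.8) with $k=q$ and $\tau_*=1$. This leaves only the range $e^{-h/T}<\tau<Ce^{-h/T}$. There we apply (1.8) with $k=q+1$, for which the parameter is $\tau'=\tau e^{h/T}\in(1,C)$. By (1.12), $\Lambda_{q+1}(\tau')=\lambda_q$. By (3.10), this differs from $\Lambda_q(\tau)$ by $O(e^{-h/T})$.

The order $e^{-h/T}$ of the error cannot be improved. Let $k\ge2$, and fix $\tau$ large enough that $\Lambda_k(\tau)=\lambda_{k-1}$ and that (1.8) also applies with $k-1$. Then (3.10) gives

$$\Lambda_k(\tau)-\lambda=\lambda_{k-1}A_{k-1}\,\tau\,e^{-h/T}+O(e^{-2h/T}).$$

## V. THE CORRELATION FUNCTION $G(n)$

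Here $T>0$ is arbitrary, and constants may again depend on it. We have

$$G(n)-(E\langle s_0\rangle)^2=\chi(n)+\mathrm{Cov}\big(\langle s_0\rangle,\langle s_n\rangle\big),\tag{5.1}$$

where the covariance is over the fields. Let $\mathcal F_i$ be generated by the $\sigma_l$ with $l\le i$. Orthogonality of martingale increments gives

$$\mathrm{Cov}\big(\langle s_0\rangle,\langle s_n\rangle\big)=\sum_iE\Big[\mathrm{Cov}\Big(E(\langle s_0\rangle|\mathcal F_i),\,E(\langle s_n\rangle|\mathcal F_i)\,\Big|\,\mathcal F_{i-1}\Big)\Big].\tag{5.2}$$

Put $v_{ij}=g_jd_{ij}$ for $j\ne i$, and $v_{ii}=1$. Then $v_{ij}\le1$, $Ev_{ij}\asymp\lambda^{|i-j|}$, and $v_{ij}$ does not involve $\sigma_i$. By (2.2), $\partial\langle s_j\rangle/\partial\sigma_i\asymp g_iv_{ij}$. Raising $\sigma_i$ from $\sigma'$ to $\sigma$ therefore raises $E(\langle s_j\rangle|\mathcal F_i)$ by an amount comparable to

$$E(v_{ij}|\mathcal F_{i-1})\int_{\sigma'}^{\sigma}e^{-w|s|}\,ds .$$

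The covariance of two functions of $\sigma_i$ is half the mean product of their differences at two independent copies of $\sigma_i$. So the $i$th term of (5.2) is comparable to

$$E\big[E(v_{i0}|\mathcal F_{i-1})\,E(v_{in}|\mathcal F_{i-1})\big].\tag{5.3}$$

The variable $v_{ij}$ is determined by $\mathcal F_{i-1}$ if $j\le i$, and is independent of it if $j\ge i$. For $0\le i\le n$, (5.3) is thus comparable to $\lambda^i\lambda^{n-i}=\lambda^n$. For $i<0$ it is comparable to $\lambda^{n+2|i|}$, and for $i>n$ it is at most a constant times $\lambda^i$. Summing over $i$ and using (2.3), we obtain

$$G(n)-(E\langle s_0\rangle)^2\asymp n\lambda^n ,\tag{5.4}$$

which is (iv).

Finally, each $\langle s_j\rangle$ is a non-decreasing function of the fields, and this remains true at $T=0$. Harris's inequality [13] therefore shows that the covariance in (5.1) is non-negative at $T=0$ as well. This is the inequality that was left unproved in [1]. Combined with the estimates given there, it confirms the conjecture of that paper: for $p=\frac12$ and non-integer $2J/h$, the zero-temperature functions $G(n)$ and $\chi(n)$ have the same correlation length.
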